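\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The equilibrium theorem for banded Toeplitz matrices]{A short proof of the equilibrium theorem for banded Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duits and Kuijlaars proved that the limiting eigenvalue distribution of banded Toeplitz matrices is a component of the minimizer of a vector equilibrium problem. We give a short, self-contained proof that begins with the potentials instead of the measures. Each potential is locally a maximum of harmonic functions, so its Laplacian is positive, and Jensen's formula then gives the mass and the finiteness of the energy. No Riemann surface, contour deformation or estimate at a branch point is needed. The same functions also give a brief proof that the other components are the limiting distributions of generalized eigenvalues.
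\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\geq 1$. A Laurent polynomial
\begin{equation}\label{symbol}
 a(z)=\sum_{l=-q}^{p}a_lz^l,\qquad a_l\in\C,\quad a_pa_{-q}\neq0,
\end{equation}
is the symbol of the banded Toeplitz matrices $T_n(a)=(a_{i-j})_{i,j=1}^n$, where $a_l=0$ for $l>p$ and for $l<-q$. Throughout, we make the customary assumption
\begin{equation}\label{gcd}
 \gcd\{l\mid a_l\neq0\}=1.
\end{equation}

For large $n$, the spectrum of $T_n(a)$ is governed by the $p+q$ roots of $a(z)=\lambda$. We list them with multiplicity in such a way that
\[
 0<|z_1(\lambda)|\leq\cdots\leq|z_{p+q}(\lambda)|,
\]
and we put
\begin{equation}\label{Gamma}
 \Gamma_k=\{\lambda\in\C\mid |z_{q+k}(\lambda)|=|z_{q+k+1}(\lambda)|\},\qquad -q<k<p.
\end{equation}
Schmidt and Spitzer \cite{SS} identified $\Gamma_0$ as the limit set of the eigenvalues, and Hirschman \cite{Hi} found their limiting distribution $\mu_0$. An account of both results is in \cite[Chapter 11]{BG}. Duits and Kuijlaars \cite{DK} placed a measure $\mu_k$ on every $\Gamma_k$ and proved that these measures together minimize an energy. Their theorem was extended to rational symbols in \cite{DD} and to block symbols in \cite{De}. A general existence theory for such minimization problems is given in \cite{HK}.

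The proof in \cite{DK} works from the density of $\mu_k$ towards its potential. It describes how the sheets of the Riemann surface of $a(z)=\lambda$ are glued, checks the sign of the density, and estimates the density at the branch points and at infinity. It then deforms contours to find the mass and the Cauchy transform, and integrates the latter. The proof in \cite{DD} follows the same scheme. The smallest case suggests going in the opposite direction.

\begin{example}
For $a(z)=z+1/z$ we have $-\log|z_1|=\max\{\log|z_1|,\log|z_2|\}$. This function vanishes on $\Gamma_0=[-2,2]$, is harmonic elsewhere, and is $\log|\lambda|+o(1)$ at infinity. It is therefore the Green function of $\C\setminus\Gamma_0$, and its Laplacian is $2\pi$ times the equilibrium measure of $\Gamma_0$. The arcsine density plays no part in this reasoning.
\end{example}

The purpose of this paper is to prove the full theorem in the same way, starting from
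\begin{equation}\label{uk}
 u_k(\lambda)=\log|a_{-q}|-\sum_{j=1}^{q+k}\log|z_j(\lambda)|,\qquad -q\leq k\leq p.
\end{equation}
Because the sum runs over the \emph{smallest} roots, $u_k$ is a maximum over all choices of $q+k$ roots, and so it is subharmonic. Its Laplacian has no atoms. Hence branch points and other singular points of $\Gamma_k$ can be ignored, and the density only has to be recognized on a smooth arc.

The ingredients have precedents. That $u_k$ is the potential of $\mu_k$ up to a constant is \cite[Proposition 4.2]{DK}, where it comes at the end of the analysis described above. For $k=0$, the link between $u_0$ and $\mu_0$ goes back to Hirschman; see \cite[Section 2]{Sh} for a recent use. Laplacians of partial sums of ordered harmonic branches appear in Hermite--Pad\'e approximation on Nuttall's partition of a Riemann surface \cite{KPSC,Ko}, and subharmonicity plays a similar role for the Thouless formula \cite{CS}. The last step, from the variational conditions to minimality, is the usual convexity argument, as in \cite{DK,HK}. Our contribution is to use subharmonicity in place of the analysis of the algebraic curve in \cite[Sections 3 and 4]{DK}. We have not found this proof in the literature.

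\section{Statement of results}

\subsection{The energy functional}

We write
\[
 I(\nu_1,\nu_2)=\iint\log\frac1{|x-y|}\dd\nu_1(x)\dd\nu_2(y),\qquad I(\nu)=I(\nu,\nu).
\]
The class $\mathcal M_e$ consists of the finite positive Borel measures $\nu$ on $\C$ with $\int\log(1+|x|)\dd\nu(x)<\infty$ and $I(\nu)<\infty$. Lemma \ref{energy} will show that $I$ is a finite bilinear form on the real span of $\mathcal M_e$. Let
\[
 m_k=\frac{q+k}{q}\quad(-q\leq k\leq0),\qquad m_k=\frac{p-k}{p}\quad(0\leq k\leq p).
\]

\begin{definition}
A vector $\vec\nu=(\nu_k)_{-q<k<p}$ is \emph{admissible} if each $\nu_k$ lies in $\mathcal M_e$, is supported on $\Gamma_k$, and has mass $m_k$. Its energy is
\[
 J(\vec\nu)=\sum_{k=-q+1}^{p-1}I(\nu_k)-\sum_{k=-q+1}^{p-2}I(\nu_k,\nu_{k+1}).
\]
Components with index $-q$ or $p$ are always taken to be zero, and $\Gamma_{-q}=\Gamma_p=\emptyset$.
\end{definition}

By Lemma \ref{arcs} below, $\Gamma_k$ is an analytic arc near each of its points outside a countable set $E$. On such an arc, once it is oriented, the roots have analytic boundary values $z_{j+}$ from the left and $z_{j-}$ from the right. We define $\mu_k$ on these arcs by
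\begin{equation}\label{muk}
 {\rm d}\mu_k(\lambda)=\frac1{2\pi\ii}\sum_{j=1}^{q+k}
 \left(\frac{z_{j+}'(\lambda)}{z_{j+}(\lambda)}-\frac{z_{j-}'(\lambda)}{z_{j-}(\lambda)}\right){\rm d}\lambda,
\end{equation}
with no mass elsewhere. Countable sets have length zero, so the choice of $E$ is immaterial and this is the measure of \cite{DK}. That it is positive and finite is part of the main theorem.

\begin{theorem}[{\cite[Theorem 2.3]{DK}}]\label{main}
Assume \eqref{symbol} and \eqref{gcd}, and let $V_k(\lambda)=\int\log|\lambda-x|\dd\mu_k(x)$.
\begin{enumerate}
\item[(a)] The vector $\vec\mu=(\mu_k)_{-q<k<p}$ is admissible.
\item[(b)] For $-q<k<p$ there is a constant $l_k$ such that
\[
 2V_k(\lambda)=V_{k-1}(\lambda)+V_{k+1}(\lambda)+l_k\qquad\text{for all }\lambda\in\Gamma_k.
\]
\item[(c)] Every admissible $\vec\nu\neq\vec\mu$ satisfies $J(\vec\nu)>J(\vec\mu)$.
\end{enumerate}
\end{theorem}

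The proof also gives the values
\begin{equation}\label{values}
 l_0=\frac{\log|a_p|}p+\frac{\log|a_{-q}|}q,\qquad l_k=0\quad(k\neq0),\qquad J(\vec\mu)=-\frac{l_0}2.
\end{equation}

\subsection{The measures $\mu_k$ and generalized eigenvalues}

For $-q<k<p$, let $\spec_kT_n(a)$ be the zero set of the polynomial
\[
 P_{k,n}(\lambda)=\det T_n\big(z^{-k}(a(z)-\lambda)\big).
\]
Let $\mu_{k,n}$ put mass $1/n$ at each zero, counted with multiplicity. We will see that $P_{k,n}\not\equiv0$ for large $n$, and we consider only such $n$.

\begin{theorem}[{\cite[Theorem 2.6]{DK}}]\label{second}
For $-q<k<p$ and every bounded continuous $\phi$ on $\C$, we have $\int\phi\dd\mu_{k,n}\to\int\phi\dd\mu_k$ as $n\to\infty$. Moreover,
\[
 \liminf_{n\to\infty}\spec_kT_n(a)=\limsup_{n\to\infty}\spec_kT_n(a)=\Gamma_k.
\]
\end{theorem}

A point lies in the lower (upper) limit if each of its neighborhoods meets $\spec_kT_n(a)$ for all large $n$ (for infinitely many $n$). The case $k=0$ is the theorem of Schmidt, Spitzer and Hirschman, which we do not assume.

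\subsection{Overview of the paper}
Section \ref{prelim} contains three elementary lemmas, and Section \ref{proofmain} deduces Theorem \ref{main} from them. Section \ref{proofsecond}, which is not needed for the main theorem, proves Theorem \ref{second}. Two examples follow in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{The curves $\Gamma_k$}

The moduli $|z_j(\lambda)|$ are continuous on $\C$. Let $B$ be the finite set of critical values of $a$. On a disk disjoint from $B$, the roots are simple and are given by zero-free analytic functions $\zeta_1,\ldots,\zeta_{p+q}$. We call these the \emph{branches}; they are not ordered by modulus.

\begin{lemma}\label{arcs}
There is a countable set $E\supset B$ such that each point of $\Gamma_k\setminus E$ has a neighborhood $U$ with the following property. The set $\Gamma_k\cap U$ is an analytic arc that cuts $U$ into two domains $U_\pm$, and on each of these domains every $z_j$ equals a single branch.
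\end{lemma}

\begin{proof}
Countably many disks cover $\C\setminus B$, so we may work in one of them. For $i\neq j$ the ratio $\zeta_i/\zeta_j$ is not constant. Indeed, $\zeta_i=c\zeta_j$ would give $a(cz)\equiv a(z)$, hence $c^l=1$ whenever $a_l\neq0$, and then $c=1$ by \eqref{gcd}.

Let $Z_{ij}$ be the zero set of $h_{ij}=\log|\zeta_i/\zeta_j|$. Put into $E$ the critical points of all ratios $\zeta_i/\zeta_j$ and the isolated points of all intersections $Z_{ij}\cap Z_{lm}$. These are countably many points.

Let $\lambda_0\in\Gamma_k\setminus E$. Each $Z_{ij}$ that contains $\lambda_0$ is an analytic arc near $\lambda_0$, and there is at least one. Any two of these arcs coincide near $\lambda_0$, since $h_{lm}$ is real analytic along $Z_{ij}$ and its zero at $\lambda_0$ is not isolated. So for a suitable small $U$, every $Z_{ij}\cap U$ is either empty or one and the same arc $A$, which cuts $U$ into two domains $U_\pm$. The ordering of the $|\zeta_i|$ is then constant on each of $A$, $U_+$ and $U_-$, and it is strict on $U_\pm$.
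\end{proof}

\subsection{Subharmonic functions of logarithmic growth}

We use two textbook facts. First, a continuous function that is subharmonic outside a finite set is subharmonic \cite[Theorem 3.6.1]{Ra}. Second, if $u:\C\to\R$ is subharmonic, then the distribution $\rho=\frac1{2\pi}\Delta u$ is a positive Radon measure, and Jensen's formula
\begin{equation}\label{jensen}
 M(r)-u(\lambda)=\int\log^+\frac r{|x-\lambda|}\dd\rho(x)
\end{equation}
holds, where $M(r)$ is the mean of $u$ on the circle with center $\lambda$ and radius $r$ \cite[Sections 3.7 and 4.5]{Ra}.

\begin{lemma}\label{riesz}
Let $u:\C\to\R$ be continuous and subharmonic, with $u(\lambda)=m\log|\lambda|+c+o(1)$ as $\lambda\to\infty$. Then $\rho=\frac1{2\pi}\Delta u$ has no atoms, has mass $m$, belongs to $\mathcal M_e$, and satisfies
\begin{equation}\label{rep}
 \int\log|\lambda-x|\dd\rho(x)=u(\lambda)-c,\qquad\lambda\in\C.
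\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda$. The left side of \eqref{jensen} is finite, so $\rho(\{\lambda\})=0$. We have $M(r)=m\log r+c+o(1)$ as $r\to\infty$. By \eqref{jensen},
\[
 M(er)-M(r)=\int\min\Big\{1,\log^+\frac{er}{|x-\lambda|}\Big\}\dd\rho(x),
\]
and monotone convergence gives $\rho(\C)=m$. Now \eqref{jensen} can be rewritten as
\[
 u(\lambda)-M(r)+m\log r=\int\log\min\{r,|x-\lambda|\}\dd\rho(x).
\]
Monotone convergence gives \eqref{rep}, with an absolutely convergent integral. The choice $\lambda=0$ shows that $\log(1+|x|)$ is $\rho$-integrable. Hence so is $u$, and $I(\rho)=\int(c-u)\dd\rho$ is finite.
\end{proof}

\subsection{Positivity of the energy}

The next lemma is known \cite{Ma,Si}, and \cite{DK} quotes it. We include the standard proof by Gaussians (compare \cite{BAG,Ma}) to keep the paper self-contained.

\begin{lemma}\label{energy}
If $\nu_1,\nu_2\in\mathcal M_e$, then $I(\nu_1,\nu_2)$ converges absolutely. If $\sigma\neq0$ lies in the real span of $\mathcal M_e$ and $\sigma(\C)=0$, then $I(\sigma)>0$.
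\end{lemma}

\begin{proof}
Let $G_t(\sigma,\tau)=\iint e^{-t|x-y|^2}\dd\sigma(x)\dd\tau(y)$. For $t>0$ and any finite real measure $\sigma\neq0$,
\[
 G_t(\sigma,\sigma)=\frac1{4\pi t}\int_{\R^2}|\widehat\sigma(\xi)|^2e^{-|\xi|^2/4t}\dd\xi>0.
\]
In particular, $2G_t(\nu_1,\nu_2)\leq G_t(\nu_1,\nu_1)+G_t(\nu_2,\nu_2)$. Integrate this against ${\rm d}t/2t$ over $t>1$. Since $\int_1^\infty e^{-tr^2}\dd t/2t=\log^+(1/r)+O(1)$ uniformly in $r>0$, we find that $\log^+(1/|x-y|)$ is $\nu_1\times\nu_2$-integrable. So is $\log^+|x-y|\leq\log(1+|x|)+\log(1+|y|)$. This proves the first claim.

For each $r>0$, the integrand in
\[
 \log\frac1r=\int_0^\infty\big(e^{-tr^2}-e^{-t}\big)\frac{{\rm d}t}{2t}
\]
has constant sign. The first claim therefore justifies Fubini's theorem, and $\sigma(\C)=0$ gives $I(\sigma)=\int_0^\infty G_t(\sigma,\sigma)\dd t/2t>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

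Put $c_k=-\frac kq\log|a_{-q}|$ for $k\leq0$ and $c_k=\frac kp\log|a_p|$ for $k\geq0$.

\begin{proposition}\label{sub}
For $-q\leq k\leq p$, the function $u_k$ in \eqref{uk} is continuous and subharmonic on $\C$ and harmonic outside $\Gamma_k\cup B$. As $\lambda\to\infty$, we have $u_k(\lambda)=m_k\log|\lambda|+c_k+o(1)$.
\end{proposition}

\begin{proof}
Continuity is clear. On a disk disjoint from $B$,
\[
 u_k=\log|a_{-q}|+\max_{|S|=q+k}\ \sum_{i\in S}\log\frac1{|\zeta_i|},
\]
where $S$ runs over subsets of $\{1,\ldots,p+q\}$. This is a maximum of finitely many harmonic functions, and near a point outside $\Gamma_k$ it is attained by a single one. So $u_k$ is harmonic outside $\Gamma_k\cup B$ and subharmonic outside the finite set $B$, hence subharmonic on $\C$.

As $\lambda\to\infty$, the roots leave every compact subset of $\C\setminus\{0\}$. By Rouch\'e's theorem, applied to $z^qa(z)-\lambda z^q$, exactly $q$ of them lie in the unit disk. Thus $\lambda\sim a_{-q}z_j^{-q}$ for $j\leq q$, and $\lambda\sim a_pz_j^p$ for $j>q$. Inserting this into \eqref{uk} gives the expansion.
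\end{proof}

\begin{proposition}\label{jump}
For $-q\leq k\leq p$ we have $\frac1{2\pi}\Delta u_k=\mu_k$.
\end{proposition}

\begin{proof}
The measure $\Delta u_k$ vanishes outside $\Gamma_k\cup B$. It has no atoms by Lemma \ref{riesz}, so it gives no mass to the countable set $E$. It remains to compute it in a neighborhood $U$ as in Lemma \ref{arcs}.

Let $\tau$ be the unit tangent of the arc, and let $U_+$ be the side into which the normal $\ii\tau$ points. On $U_\pm$ the product $z_1\cdots z_{q+k}$ equals a function $w_\pm$ that is analytic and zero-free on all of $U$, and $u_k=\log|a_{-q}/w_\pm|$ there. Put $f=w_+/w_-$. Since $u_k$ is continuous, $|f|=1$ on the arc, so $\tau f'/f$ is purely imaginary there. By Green's formula, $\Delta u_k$ is arclength ${\rm d}s$ times the jump of the normal derivative of $u_k$ across the arc. That is,
\[
 \Delta u_k=-\operatorname{Re}\Big(\ii\tau\frac{f'}f\Big)\dd s
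 =\frac1\ii\,\frac{f'}f\,\tau\dd s
 =\frac1\ii\Big(\frac{w_+'}{w_+}-\frac{w_-'}{w_-}\Big)\dd\lambda .
\]
This is $2\pi$ times \eqref{muk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By the two propositions and Lemma \ref{riesz}, $\mu_k$ belongs to $\mathcal M_e$ and has mass $m_k$. By definition it is carried by the closed set $\Gamma_k$.

(b) Lemma \ref{riesz} also gives $V_k=u_k-c_k$ on $\C$ for $-q\leq k\leq p$. By \eqref{uk},
\begin{equation}\label{gap}
 2u_k-u_{k-1}-u_{k+1}=\log\frac{|z_{q+k+1}|}{|z_{q+k}|}\geq0,
\end{equation}
with equality exactly on $\Gamma_k$. So (b) holds with $l_k=c_{k-1}-2c_k+c_{k+1}$.

(c) Let $\vec\nu$ be admissible, and put $\sigma_k=\nu_k-\mu_k$, so that $\sigma_k(\C)=0$. Since $\nu_{-q}=\nu_p=0$, we have $J(\vec\nu)=\frac12\sum_{k=-q}^{p-1}I(\nu_{k+1}-\nu_k)$. Expanding around $\vec\mu$ gives
\[
 J(\vec\nu)-J(\vec\mu)
 =-\sum_{k=-q+1}^{p-1}\int(2V_k-V_{k-1}-V_{k+1})\dd\sigma_k
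 +\frac12\sum_{k=-q}^{p-1}I(\sigma_{k+1}-\sigma_k).
\]
Each integral equals $l_k\sigma_k(\Gamma_k)=0$ by (b). By Lemma \ref{energy}, the last sum is positive unless all $\sigma_k$ are equal. In that case they all equal $\sigma_p=0$, and $\vec\nu=\vec\mu$.
\end{proof}

The values in \eqref{values} follow from the formula for $c_k$ and from
\[
 J(\vec\mu)=-\frac12\sum_k\int(2V_k-V_{k-1}-V_{k+1})\dd\mu_k=-\frac12\sum_kl_km_k.
\]

\section{Proof of Theorem \ref{second}}\label{proofsecond}

Fix $k$ with $-q<k<p$, and write $b(z)=z^{-k}(a(z)-\lambda)$. For $r>0$, the matrices $T_n(b(z))$ and $T_n(b(rz))$ are conjugate by a diagonal matrix, so both have determinant $P_{k,n}(\lambda)$.

\subsection{Asymptotics away from $\Gamma_k$}

In \cite{DK} the following asymptotics are derived from Widom's explicit determinant formula. We use instead the operator proof of the strong Szeg\H{o} theorem, due to Widom \cite{Wi} and Basor and Helton \cite{BH}. It is short in the banded case and does not require simple roots.

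\begin{proposition}\label{szego}
On $\C\setminus\Gamma_k$, the functions $|P_{k,n}|e^{-nu_k}$ converge locally uniformly to a positive continuous function.
\end{proposition}

\begin{proof}
Let $\lambda$ range over a closed disk so small that $|z_{q+k}|<r<|z_{q+k+1}|$ on it for some fixed $r$. Factoring $z^q(a(z)-\lambda)=a_{-q}\prod_j(1-z/z_j)$, we get
\[
 b(rz)=W\prod_{j\leq q+k}\Big(1-\frac{z_j}{rz}\Big)\prod_{j>q+k}\Big(1-\frac{rz}{z_j}\Big),\qquad |W|=e^{u_k(\lambda)}.
\]
Let $R$ and $L$ be the Toeplitz operators on $\ell^2(\N)$ whose symbols are the first and the second product. They depend continuously on $\lambda$ and are invertible by Neumann series. The operators $R^{\pm1}$ are upper triangular and $L^{\pm1}$ are lower triangular, all with unit diagonal. The Toeplitz operator with symbol $b(rz)$ is $WRL$.

Write $[X]_n$ for the upper left $n\times n$ block of $X$. By triangularity, $[L^{-1}XR^{-1}]_n=[L^{-1}]_n[X]_n[R^{-1}]_n$. Hence
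\[
 W^{-n}P_{k,n}=\det[RL]_n=\det[L^{-1}RLR^{-1}]_n=\det[1+F]_n,
\]
where $F=L^{-1}(RL-LR)R^{-1}$. The matrix $RL-LR$ vanishes outside its upper left block of size $p+q$. So $F$ has finite rank and is continuous in $\lambda$ in trace norm. It follows that $\det[1+F]_n$ converges uniformly on the disk to the Fredholm determinant $\det(1+F)$. This is continuous in $\lambda$, and it is nonzero because $1+F=L^{-1}RLR^{-1}$ is invertible.
\end{proof}

\subsection{Convergence of the zeros}

\begin{proof}[Proof of Theorem \ref{second}]
Bounding the eigenvalues of $T_n(b(rz))$ by the absolute row sums gives
\[
 |P_{k,n}(\lambda)|^{1/n}\leq r^{-k}\Big(|\lambda|+\sum_l|a_l|r^l\Big),\qquad r>0.
\]
Take $r=|\lambda|^{1/p}$ if $k\geq0$, and $r=|\lambda|^{-1/q}$ if $k<0$. The right side is then $O(|\lambda|^{m_k})$ as $\lambda\to\infty$. So $\deg P_{k,n}\leq nm_k$, that is, $\mu_{k,n}(\C)\leq\mu_k(\C)$.

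With $r=1$, we see that the subharmonic functions $v_n=\frac1n\log|P_{k,n}|$ are locally uniformly bounded above. Any such sequence either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. By Proposition \ref{szego}, $v_n\to u_k$ outside $\Gamma_k$, and $\Gamma_k$ has zero area by Lemma \ref{arcs}. Applying the compactness statement to arbitrary subsequences, we obtain $v_n\to u_k$ in $L^1_{\rm loc}$. Taking Laplacians and using Proposition \ref{jump}, we get $\mu_{k,n}\to\mu_k$ vaguely. Since $\mu_{k,n}(\C)\leq\mu_k(\C)$, no mass escapes to infinity, and the convergence holds for all bounded continuous test functions.

This convergence and Proposition \ref{szego} give
\[
 \supp\mu_k\subset\liminf_{n\to\infty}\spec_kT_n(a)\subset\limsup_{n\to\infty}\spec_kT_n(a)\subset\Gamma_k.
\]
Suppose that $\lambda_0\in\Gamma_k\setminus\supp\mu_k$. Then $u_k$ is harmonic near $\lambda_0$, so the left side of \eqref{gap} is superharmonic there. It is nonnegative and vanishes at $\lambda_0$, so it vanishes on a disk by the minimum principle. This is impossible, because $\Gamma_k$ has zero area. Hence all four sets are equal.
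\end{proof}

\section{Examples}\label{examples}

Both symbols below are taken from \cite[Section 6]{DK}. They show the kinds of degeneracy that the proof covers without a separate argument.

\subsection{A triple root}
For $a(z)=4(z+1)^3/(27z)$, all three roots equal $-1$ at $\lambda=0$. This point lies in $E$ and carries no mass, so the order of the singularity of the densities there is never needed. Since $a_2=a_{-1}=4/27$, formula \eqref{values} gives $J(\vec\mu)=\frac34\log\frac{27}4$.

\subsection{Overlapping curves}
Let $a(z)=z^2+z+z^{-1}+z^{-2}$. With $y=z+1/z$, the equation $a(z)=\lambda$ becomes $y^2+y-2=\lambda$; call its solutions $y_1,y_2$. Let $g$ be the Green function of $\C\setminus[-2,2]$ with pole at infinity. The four values of $\log|z_j|$ are $\pm g(y_1)$ and $\pm g(y_2)$, so
\[
 u_0=g(y_1)+g(y_2),\qquad u_{-1}=u_1=\max\{g(y_1),g(y_2)\}.
\]
For $\lambda\in(-9/4,0)$ all four roots have modulus one, and the three curves $\Gamma_k$ overlap. Proposition \ref{jump} applies there as it stands, since it does not ask how the roots are permuted across the arc.

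\end{document}
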